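\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\ww{{\mathbf w}}
\newcommand\vv{{\mathbf v}}
\newcommand\cP{{\mathcal P}}
\newcommand\lend{{\vdash}}
\newcommand\rend{{\dashv}}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\soc{soc}

\begin{document}

\title[Minimal Ap\'ery resolutions and universality]{Minimal Ap\'ery resolutions and the universality of numerical semigroup algebras}
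\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gomes, O'Neill, Sobieska, and Torres D\'avila resolved the ground field over a numerical semigroup algebra $\Bbbk[S]$ by a complex that is minimal exactly when $S$ lies in the interior of the Kunz cone. We give a determinantal formula for the minimal resolution on every face, and we determine which Poincar\'e series arise. Up to rational relation, they are the generating functions for the ranks of integer matrices computable in linear space. In particular, the Poincar\'e series of every Noetherian local ring is rationally related to that of a numerical semigroup algebra. The Kunz poset may be taken to have height~2, or height~3 if $S$ is required to be symmetric, and both heights are optimal. It follows that no algorithm decides from the Kunz poset whether the Poincar\'e series is rational, and that a single semigroup can have a different Poincar\'e series in every characteristic.
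\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A submonoid $S$ of $\ZZ_{\ge 0}$ with finite complement is called a \emph{numerical semigroup}, and its least positive element $m$ is its \emph{multiplicity}. At most $m$ elements are needed to generate $S$, and when $m$ are needed, $S$ has \emph{maximal embedding dimension} (MED). The book~\cite{numerical} covers the basic theory. Our subject is the minimal free resolution of a field $\kk$ over the semigroup algebra $R = \kk[S]$, together with the generating function $P^R_\kk(z)$ for its ranks, the \emph{Poincar\'e series}.

Kunz~\cite{kunz} parametrized the numerical semigroups of multiplicity $m$ by integer points in a polyhedral cone $C_m$. The face whose relative interior contains $S$ is recorded by a partial order on $\ZZ_m$, the \emph{Kunz poset} of $S$~\cite{wilf,kunzfaces1}. The MED semigroups are those in the interior of $C_m$, where the poset has height~1. The minimal resolution of the defining toric ideal keeps the same shape throughout each face~\cite{finiteres}.

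Our starting point is the work of Gomes, O'Neill, Sobieska, and Torres D\'avila~\cite{gost}. They constructed a resolution of $\kk$ over $R$, the \emph{infinite Ap\'ery resolution}, which is minimal only when $S$ is MED. They showed that it can be minimized uniformly on each face, carried this out for $m = 4$, and asked how to read the Betti numbers and the rationality of $P^R_\kk(z)$ from the Kunz poset. Batavia, Javadekar, and Kumar~\cite{bjk} have since used this resolution to compute $P^R_\kk(z)$ for a family of semigroups of Sally type, where it is rational. On the other hand, Fr\"oberg and Roos~\cite{frobergroos} found a semigroup of multiplicity~18 with irrational Poincar\'e series, from which L\"ofwall, Lundqvist, and Roos~\cite{llr} derived symmetric examples.

These results leave open how varied the resolutions on the boundary of $C_m$ can be. Two extremes are known for other classes of rings. Quotients of polynomial rings by monomial ideals always have rational Poincar\'e series~\cite{backelin}. By contrast, Anick and Gulliksen~\cite{anickgulliksen} showed that local rings whose maximal ideal has cube zero account for all Poincar\'e series up to \emph{rational relation}, that is, up to invertible fractional linear transformations over $\QQ(z)$. Their rings are not required to be binomial, whereas $R$ even has a grading in which every component has dimension at most~1.

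We show that numerical semigroup algebras nevertheless lie at the second extreme. We first remove the MED hypothesis in Section~\ref{sec:minimal}, where an elementary argument gives the minimal resolution on every face. Its Betti numbers are determined by the ranks of a sequence of integer matrices whose entries can be computed in linear space. Our main result, Theorem~\ref{t:main}, is the converse. For \emph{any} such sequence $\Phi_1, \Phi_2, \ldots$, there is a numerical semigroup $S$, with Kunz poset of height~2, such that
\[
\frac{1}{P^{\kk[S]}_\kk(z)} = \alpha(z) + c z^s \sum_{n \ge 1} \rank_\kk(\Phi_n) z^n
\qquad \text{for every field } \kk,
\]
where $\alpha \in \QQ(z)$ and the positive integers $c, s$ do not depend on $\kk$. A similar formula holds with $S$ symmetric and of height~3. The proof occupies Sections~\ref{sec:thin} and~\ref{sec:realization}.

Section~\ref{sec:consequences} draws three consequences. The Poincar\'e series of any Noetherian local ring, with any residue field $\kk$, is rationally related to that of some $\kk[S]$ (Theorem~\ref{t:local}). Rationality of $P^R_\kk(z)$ is undecidable, and in fact $\Sigma^0_2$-complete (Theorem~\ref{t:undecidable}), so \cite[Problem~6.3]{gost} has no answer that can be checked by a finite computation. Lastly, we identify the sets of prime characteristics in which a fixed semigroup can have rational Poincar\'e series (Theorem~\ref{t:characteristic}). Some remaining questions are collected in Section~\ref{sec:open}.

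\section{Background and Setup}
\label{sec:background}

Let $S$ have multiplicity $m \ge 2$. For nonzero $i \in \ZZ_m$, let $a_i$ be the least element of $S$ congruent to $i$, so that $\Ap(S) = \{0, a_1, \ldots, a_{m-1}\}$ is the \emph{Ap\'ery set}. As in~\cite{gost}, put
\[
a_0 = m, \qquad x_i = t^{a_i} \in R \subseteq \kk[t], \qquad y = x_0, \qquad b_{ij} = \tfrac1m (a_i + a_j - a_{i+j}).
\]
Integers $a_1, \ldots, a_{m-1} > m$ with $a_i \equiv i \bmod m$ arise in this way if and only if
\begin{equation}\label{eq:kunz}
a_i + a_j \ge a_{i+j} \qquad \text{whenever } i,\ j,\ i+j \text{ are nonzero in } \ZZ_m,
\end{equation}
and these inequalities define $C_m$. The Kunz poset is $\Ap(S)$, ordered by divisibility in $S$ and labeled by $\ZZ_m$. Knowing it is equivalent to knowing which $b_{ij}$ vanish. The \emph{height} of $S$ is the largest number of steps in a chain of this poset. The semigroup $S$ is \emph{symmetric} if the poset has a unique maximal element, or equivalently if $R$ is Gorenstein.

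Let $\mathcal W_d$ be the set of words $\ww = (w_1, \ldots, w_d) \in \ZZ_m^d$ with $w_2, \ldots, w_d \ne 0$, and put $\deg \ww = \sum_i a_{w_i}$. Let $F_d$ be the free $R$-module with basis $\{e_\ww : \ww \in \mathcal W_d\}$, and set $e_\ww = 0$ for all other words. Write $\widehat\ww$ for $\ww$ without its last letter, and $\tau_i\ww$ for $\ww$ with $w_i, w_{i+1}$ replaced by their sum.

\begin{thm}[{\cite[Theorem~3.2]{gost}}]\label{t:gost}
The maps
\[
\partial_d e_\ww = x_{w_d} e_{\widehat\ww} + \sum_{i=1}^{d-1} (-1)^{d-i} y^{b_{w_iw_{i+1}}} e_{\tau_i\ww}
\]
make $F_\bullet$ a graded free resolution of $\kk$ over $R$. It is minimal exactly when $S$ is MED.
\end{thm}

We write $H_M(z)$ for the Hilbert series of a graded vector space $M$, and abbreviate $P^A_\kk(z)$ to $P^A$. We use three classical formulas. First, since $y$ is a nonzerodivisor and a minimal generator of the maximal ideal, \cite[Proposition~3.3.5]{avramov} gives
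\begin{equation}\label{eq:reduction}
P^R = (1+z) P^{R/yR}.
\end{equation}
Second, let $A = \kk \oplus A_1 \oplus A_2$ be a commutative graded algebra with $A_2 = A_1^2$. Let $A^!$ be the tensor algebra of $A_1^*$ modulo the ideal generated by the image of the dual multiplication map $A_2^* \to A_1^* \otimes A_1^*$. L\"ofwall~\cite{lofwall} proved that
\begin{equation}\label{eq:lofwall}
\frac{1}{P^A} = \frac{1+z}{z H_{A^!}(z)} - \frac{H_A(-z)}{z}.
\end{equation}
Third, for an Artinian Gorenstein local ring $A$ of embedding dimension at least~2, Levin and Avramov~\cite{levinavramov} proved that
\begin{equation}\label{eq:socle}
\frac{1}{P^A} = \frac{1}{P^{A/\soc A}} + z^2.
\end{equation}

\begin{defn}\label{d:linearspace}
A sequence of matrices $\Phi = (\Phi_n)_{n \ge 1}$ is a \emph{linear space sequence} if
\begin{enumerate}[(i)]
\item the rows and columns of $\Phi_n$ are named by binary strings of length $O(n)$;
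\item the entries of all the $\Phi_n$ lie in one finite set; and
\item given $n$, a deterministic Turing machine can recognize these names, and compute the entry in a given row and column, in space $O(n)$.
\end{enumerate}
If the entries lie in $\ZZ$ or in $\kk$, the \emph{rank series} of $\Phi$ is $r^\Phi_\kk(z) = \sum_{n \ge 1} \rank_\kk(\Phi_n) z^n$.
\end{defn}

After adding zero rows and columns, we may assume that both the rows and the columns of $\Phi_n$ are indexed by $\Sigma^n$ for a fixed finite alphabet $\Sigma$.

It is sometimes easier to specify cokernels. Suppose abelian groups $\mathcal G_n$ are presented by a linear space sequence of integer matrices, with columns as generators and rows as relations. By adding new generators, each with a relation that kills it, we can arrange that there are exactly $C^n$ generators for some constant $C$. The resulting sequence $\Phi$ satisfies
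\begin{equation}\label{eq:groups}
r^\Phi_\kk(z) = \frac{Cz}{1 - Cz} - \sum_{n \ge 1} \dim_\kk(\mathcal G_n \otimes \kk) z^n .
\end{equation}

Finally, for series $f$ and $g$ that depend on the field $\kk$, we write $f \approx g$ if $f - g$ is an element of $\QQ(z)$ that is the same for all fields.

\section{The minimal Ap\'ery resolution}
\label{sec:minimal}

In this section we minimize $F_\bullet$ on every face of $C_m$. Two specializations of $\partial_d$ are involved. Setting $t = 1$ gives an integer matrix $\Delta_d$, with rows $\mathcal W_{d-1}$ and columns $\mathcal W_d$, that depends only on $m$. Setting $t = 0$ gives the differential of $F_\bullet \otimes_R \kk$,
\[
\bar\partial_d e_\ww = \sum_{i \,:\, b_{w_iw_{i+1}} = 0} (-1)^{d-i} e_{\tau_i\ww},
\]
which depends only on the Kunz poset.

\begin{defn}\label{d:minimal}
The \emph{leading word} of a nonzero element of $F_d \otimes_R \kk$ is the lexicographically largest word occurring in it. Let $\mathcal B_d \subseteq \mathcal Z_d$ be the sets of leading words of the boundaries and of the cycles of $\bar\partial$, and put
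\[
\mathcal L_d = \mathcal Z_d \setminus \mathcal B_d
\qquad \text{and} \qquad
\mathcal U_d = \mathcal W_d \setminus \mathcal Z_d .
\]
The \emph{minimal Ap\'ery resolution} $F'_\bullet$ has basis $\{e_\ww : \ww \in \mathcal L_d\}$ in homological degree $d$, and differential
\[
\partial'_d e_\ww = \sum_{\vv \in \mathcal L_{d-1}} c_{\vv\ww}\, t^{\deg\ww - \deg\vv} e_\vv,
\qquad
c_{\vv\ww} = \frac{\det \Delta_d[\mathcal B_{d-1} \cup \{\vv\},\, \mathcal U_d \cup \{\ww\}]}{\det \Delta_d[\mathcal B_{d-1},\, \mathcal U_d]} \in \kk.
\]
Brackets denote submatrices, with row $\vv$ and column $\ww$ placed last.
\end{defn}

If $S$ is MED, then $\mathcal B_d$ and $\mathcal U_d$ are empty and $F'_\bullet = F_\bullet$.

\begin{thm}\label{t:minimal}
For every $S$ and $\kk$, the complex $F'_\bullet$ is well defined and is a minimal graded free resolution of $\kk$ over $R$. The sets $\mathcal L_d$ and the scalars $c_{\vv\ww}$ depend only on the Kunz poset of $S$ and the characteristic of $\kk$.
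\end{thm}

\begin{proof}
A subspace has as many leading words as its dimension, so $|\mathcal U_d| = \rank \bar\partial_d = |\mathcal B_{d-1}|$. No nonzero cycle is supported on $\mathcal U_d$, and every nonzero boundary involves a word of $\mathcal B_{d-1}$. Hence $\bar\partial_d[\mathcal B_{d-1}, \mathcal U_d]$ is invertible.

The $(\vv,\ww)$ entry of $\partial_d$ is that of $\Delta_d$ times $t^{\deg\ww - \deg\vv}$. Each minor of $\partial_d$ is therefore the corresponding minor of $\Delta_d$ times a power of $t$. The determinant of $M_d = \partial_d[\mathcal B_{d-1}, \mathcal U_d]$ is nonzero at $t = 0$, so it is the nonzero constant $\det \Delta_d[\mathcal B_{d-1}, \mathcal U_d]$. Thus $M_d$ is invertible over $R$.

It follows that the elements
\[
e_\ww \ \ (\ww \in \mathcal U_d), \qquad \partial e_\ww \ \ (\ww \in \mathcal U_{d+1}), \qquad e_\ww \ \ (\ww \in \mathcal L_d)
\]
form a basis of $F_d$. The first two families span an exact subcomplex. The quotient is a free resolution of $\kk$ with bases $\mathcal L_d$, and its differential is the Schur complement
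\[
\partial_d[\mathcal L_{d-1}, \mathcal L_d] - \partial_d[\mathcal L_{d-1}, \mathcal U_d]\, M_d^{-1}\, \partial_d[\mathcal B_{d-1}, \mathcal L_d].
\]
The entries of a Schur complement are the bordered minors divided by $\det M_d$, so this matrix is $\partial'_d$. The resolution is minimal because $|\mathcal L_d| = \dim_\kk \Tor^R_d(\kk,\kk)$. The last assertion holds since $\mathcal L_d$ and $c_{\vv\ww}$ are computed from $\bar\partial$ and $\Delta$ over the prime field.
\end{proof}

\begin{example}
Let $m = 4$, and suppose $2a_1 = a_2$ is the only equality in~\eqref{eq:kunz}. Then $\mathcal B_1 = \{2\}$ and $\mathcal U_2 = \{11\}$, while
\[
\mathcal L_1 = \{0, 1, 3\} \qquad \text{and} \qquad \mathcal L_2 = \{01, 03, 12, 13, 31, 33\}.
\]
For $\vv = 1$ and $\ww = 33$, the numerator of $c_{\vv\ww}$ is $\det\left[\begin{smallmatrix} -1 & -1 \\ 1 & 0 \end{smallmatrix}\right] = 1$ and the denominator is $-1$. The corresponding entry of $\partial'_2$ is $-t^{2a_3 - a_1} = -x_1y^{b_{33}}$, as in \cite[Section~4.2]{gost}.
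\end{example}

\begin{cor}\label{c:rankseries}
The matrices $\bar\partial = (\bar\partial_d)_{d \ge 1}$ form a linear space sequence of integer matrices, and
\[
P^R = \frac{1+z}{1-(m-1)z} - (1 + z^{-1})\, r^{\bar\partial}_\kk(z).
\]
\end{cor}

\begin{proof}
For $\ww \in \mathcal W_d$, the words $\tau_i\ww$ are distinct. The entries of $\bar\partial_d$ thus lie in $\{0, \pm 1\}$ and are found by comparing two words. The formula follows from $|\mathcal L_d| = |\mathcal W_d| - \rank\bar\partial_d - \rank\bar\partial_{d+1}$.
\end{proof}

\begin{remark}
The cancellation in Theorem~\ref{t:minimal} is the standard one underlying algebraic Morse theory~\cite{skoldberg}. See~\cite{emo,tchernev} for closed formulas of a related kind over polynomial rings. Computing Betti numbers from the ranks of $\bar\partial_d$ is also the method of~\cite{bjk}.
\end{remark}

\begin{remark}\label{r:cellular}
Replace a word by its sequence of partial sums. Then $\mathcal W_d$ becomes the set of sequences of length $d$ in $\ZZ_m$ with no two consecutive terms equal, and each term of $\partial_d$ deletes one entry. Up to orientations, the $\Delta_d$ are therefore the boundary maps of the augmented normalized chain complex of the contractible simplicial set $E\ZZ_m$. Its geometric realization, with cells labeled by $\deg\ww$, supports $F_\bullet$ in the sense of~\cite{batzieswelker}. This is a cellular structure as predicted in \cite[Conjecture~6.5]{gost}.
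\end{remark}

\section{Encoding matrices in thin systems}
\label{sec:thin}

We now begin the converse of Corollary~\ref{c:rankseries}. In $R/yR$, a product of monomials is either zero or the unique monomial of its degree. Dually, a quadratic relation has to be the sum of \emph{all} products of one degree, each with coefficient~1. In this section we encode an arbitrary rank series in a module whose relations obey this restriction.

\begin{defn}\label{d:system}
A \emph{system} $\cP$ consists of disjoint nonempty finite sets of \emph{letters} $V_1, \ldots, V_r$, a finite set of \emph{generators}, and a finite family of \emph{relations}. Each relation is a nonempty formal sum of \emph{terms} $\pm\xi g$, where $\xi$ is a letter and $g$ is a generator. Terms may be repeated.

Let $U$ be the free associative $\kk$-algebra on the letters, modulo $\xi\eta + \eta\xi$ for all $\xi, \eta$ in different sets $V_i$. The products $u_1 \cdots u_r$, with $u_i$ a word in $V_i$, form a basis of $U$, so $1/H_U = \prod_i (1 - |V_i|z)$. Let $L$ be the left $U$-module presented by $\cP$, with generators in degree~0, and put
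\[
h(\cP) = H_L(z)/H_U(z).
\]

The system is \emph{weighted} if its letters, generators, and relations are given weights in a direct sum $\Lambda_1 \oplus \cdots \oplus \Lambda_r$ of lattices, in such a way that
\begin{enumerate}[(i)]
\item the letters of $V_i$ have distinct nonzero weights lying in $\Lambda_i$; and
\item $\wt\xi + \wt g = \wt\rho$ for each term $\pm\xi g$ of each relation $\rho$.
\end{enumerate}
It is \emph{thin} if, in addition, distinct generators have distinct weights, distinct relations have distinct weights, and each relation $\rho$ is the sum of all $\xi g$ with $\wt\xi + \wt g = \wt\rho$, each taken once and with sign $+$.
\end{defn}

We pass from $\Phi$ to a thin system in three steps.

\subsection{From matrices to systems}

When $r = 2$, a $U$-module is, up to signs, a bimodule over two free algebras. Products of two free algebras are a familiar source of unusual Poincar\'e series; see~\cite{lofwallroos,roos}. We use the two factors as the two halves of a tape.

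\begin{prop}\label{p:machine}
For every linear space sequence $\Phi$ of integer matrices, there is a system $\cP$ with $h(\cP) \approx -z^2\, r^\Phi_\kk(z)$.
\end{prop}

\begin{proof}
Index the rows and columns of $\Phi_n$ by $\Sigma^n$. By the usual tape compression, there are a one-tape Turing machine $M$ and a constant $C \ge 2$ with the following property. Started on the $n$ cells $(u_1,w_1) \cdots (u_n,w_n)$, with the first and last cells marked, $M$ stays within these cells and halts within $C^n$ steps, in a state that records $\Phi_n(u,w)$.

We describe a second machine by rewriting rules. It has a finite alphabet $\Gamma \supseteq \Sigma$, end markers $\lend$ and $\rend$, and finitely many states, each either right-moving or left-moving. Let $V_1$ and $V_2$ be disjoint copies of $\Gamma \cup \{\lend\}$ and $\Gamma \cup \{\rend\}$. A \emph{configuration} is any expression $u\,g\,v$, where $g$ is a state and $u, v$ are words in $V_1, V_2$. The rules have the forms
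\begin{align*}
g\,a &\to \textstyle\sum c\; a'\,g', & g\,\rend &\to \textstyle\sum c\; g'\,\rend && (g \text{ right-moving}), \\
a\,g &\to \textstyle\sum c\; g'\,a', & \lend\,g &\to \textstyle\sum c\; \lend\,g' && (g \text{ left-moving}),
\end{align*}
with $a, a' \in \Gamma$ and $c \in \ZZ$. The direction of motion changes at the markers and only there. The machine runs through four phases, which use disjoint sets of states.
\begin{enumerate}[(1)]
\item
The state $g_0$ moves right, by $g_0\,a \to a\,g_0$ for $a \in \Sigma$ and $g_0\,a \to 0$ for $a \in \Gamma \setminus \Sigma$.

\item
Moving left, the machine replaces each $a \in \Sigma$ by the sum, over $b \in \Sigma$, of a cell holding $(a,b)$ and a counter digit~0. It gives $0$ if there were no cells. One further round trip marks the end cells and writes the initial state of $M$ in the first.

\item
Each round trip now performs one step of $M$, if $M$ has not halted, and adds~1 to the base $C$ counter. The state and head position of $M$ are kept on the tape. The phase ends when the counter overflows.

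\item
A sweep to the right reads the value $c$ recorded by $M$. At $\rend$ the machine multiplies by $c$ and enters a state $g_\infty$, which moves left and replaces each cell by its letter $b$.
\end{enumerate}
There is no rule for $\lend\,g_\infty$. Every other left side has exactly one rule, with right side $0$ in any situation not covered above. By construction, for $n \ge 1$ and $u \in \Sigma^n$,
\begin{equation}\label{eq:run}
\lend\,g_0\,u\,\rend \quad \text{rewrites to} \quad \sum_{w \in \Sigma^n} \Phi_n(u,w)\; \lend\,g_\infty\,w\,\rend .
\end{equation}
Moreover, rewriting terminates from \emph{every} configuration. Indeed, each sweep is finite, no phase is re-entered, and only phase~(3) can repeat a sweep. In that phase every complete round trip either increases the counter or ends the phase.

Let $\cP$ have the states as generators. Its relations are the rules, each written as left side minus right side, together with the one extra relation $\lend\,g_0$. Identify $u\,g\,v$ with the element $(-1)^{\binom{|v|}{2}} u \bar v g$ of the free $U$-module, where $\bar v$ is $v$ reversed. Then $u \bar v \cdot \xi g$ is $(-1)^{\binom{|v|+1}{2}}$ times the configuration $u\xi\,g\,v$ if $\xi \in V_1$, and the same sign times $u\,g\,\xi v$ if $\xi \in V_2$. So $L$ is the span of the configurations, modulo all instances of the rules and all configurations containing $\lend\,g_0$.

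At most one rule applies to a configuration, and rewriting terminates. The instances of the rules are therefore unitriangular, and the quotient by them has as a basis the configurations to which no rule applies. These are the configurations that contain $\lend\,g_\infty$ or whose state faces an empty word. They have a rational generating function.

It remains to divide by the configurations $p\,\lend\,g_0\,u\,v$, where $u$ is the longest word in $\Sigma$ following $g_0$. If $v$ is empty, this rewrites to the basis element $p\,\lend\,u\,g_0$, and such elements again have a rational generating function. If $v$ begins with a letter of $\Gamma \setminus \Sigma$, it rewrites to~0. If $v = \rend\,p'$, it rewrites to $0$ when $u$ is empty, and otherwise, by~\eqref{eq:run}, to row $u$ of $\Phi_{|u|}$, expressed in the basis elements $p\,\lend\,g_\infty\,w\,\rend\,p'$. Different pairs $(p,p')$ involve disjoint sets of basis elements, and these pairs are counted by $H_U$. Hence $H_L \approx -z^2 H_U\, r^\Phi_\kk$.
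\end{proof}

\subsection{Introducing weights}

Weights are obtained by passing to a finite cover.

\begin{prop}\label{p:cover}
For every system $\cP$, there are a weighted system $\cP'$ and a positive integer $c$ such that $h(\cP') = c\,h(\cP)$ over every field.
\end{prop}

\begin{proof}
We treat the sets $V_i$ one at a time. Put $q = |V_i| + 1$ and identify $V_i$ with $\ZZ_q \setminus \{0\}$. Replace it by the set $V_i'$ of arrows $\xi_{jl}$, from $j$ to $l$, for distinct $j, l \in \ZZ_q$. Replace each generator $g$ and each relation $\rho$ by copies $g_j$ and $\rho_j$ for $j \in \ZZ_q$. In $\rho_j$, a term $\pm a g$ with $a \in V_i$ becomes $\pm\xi_{j,j+a}\,g_{j+a}$, and any other term $\pm\eta g$ becomes $\pm\eta g_j$.

Let $\Lambda_i$ have basis $\{\epsilon_j : j \in \ZZ_q\}$. Give $\xi_{jl}$ the weight $\epsilon_j - \epsilon_l$, and let the weights of $g_j$ and $\rho_j$ have $\Lambda_i$-component $\epsilon_j$. Conditions (i) and~(ii) of Definition~\ref{d:system} then hold in this component, and they persist in the components already treated.

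We claim this step multiplies $h$ by $q$. The new free module has a basis of elements $w u g_j$, where $w$ is a word in $V_i'$ and $u$ is a basis monomial in the other letters. Write $w = w'w''$, where $w''$ is the longest suffix that is a path ending at $j$. Let $j'$ be the starting point of this path, with $j' = j$ if it is empty. The only constraint on $(w',j')$ is that $w'$ does not end with an arrow into $j'$. Given this pair, the paths $w''$ starting at $j'$ correspond bijectively to the words in $V_i$.

Decompose the multiples $w u \rho_j$ of the relations in the same way. Every term of $w u \rho_j$ has the same pair $(w',j')$, and the part of the presentation belonging to one pair is a copy of the old presentation. As a graded vector space, the new module is thus a sum of copies of $L$, one for each pair, shifted by $|w'|$. The pairs have generating function $q(1 - |V_i|z)/(1 - |V_i'|z)$, which proves the claim.
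\end{proof}

\subsection{From weighted systems to thin systems}

The last step replaces each term by a chain of two-term relations in new anticommuting letters. The new letters separate the weights, and the order in which they occur supplies the sign of the term.

\begin{prop}\label{p:thin}
For every weighted system $\cP$, there are a thin system $\cP'$ and a positive integer $s$ such that $h(\cP') \approx z^s h(\cP)$.
\end{prop}

\begin{proof}
Choose $s \ge 2$ at least as large as the total number of terms, counted with repetition. Take disjoint sets $\Omega_g$, $\Omega_\rho$, $\Omega_\sigma$ of $s$ new letters each, one for every generator $g$, relation $\rho$, and term $\sigma$. Let $\Omega$ be their union. Each new letter forms a set $V_i$ by itself, so it anticommutes with all other letters. Let $\Pi_g$ and $\Pi_\rho$ be the products of $\Omega_g$ and $\Omega_\rho$ in some fixed order.

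Consider a term $\sigma = \pm\xi g$ of a relation $\rho$. List $\Omega_g$, then $\Omega_\sigma$, then $\Omega_\rho$ as $\omega_1, \ldots, \omega_{3s}$, subject to two conditions:
\begin{enumerate}[(a)]
\item different terms with the same generator $g$ have different $\omega_1$; and
\item if $\omega_1 \cdots \omega_s = \kappa\,\Pi_g$ and $\omega_{2s+1} \cdots \omega_{3s} = \kappa'\,\Pi_\rho$, then $\kappa\kappa'$ is the sign of $\sigma$.
\end{enumerate}
The choice of $s$ allows~(a), and~(b) can then be met by reordering $\Omega_\rho$ in this list. Put $f_0 = g$, and introduce generators $f_1, \ldots, f_{2s}$ and relations
\[
\rho_i = \begin{cases}
\omega_i f_{i-1} + \omega_{i+s} f_i & \text{if } 1 \le i \le s; \\
\xi f_s + \omega_{2s+1} f_{s+1} & \text{if } i = s+1; \\
\omega_{i-1} f_{i-1} + \omega_{i+s} f_i & \text{if } s+2 \le i \le 2s.
\end{cases}
\]
We call these the \emph{chain} of $\sigma$, and add a superscript $\sigma$ when needed. The system $\cP'$ consists of the old generators, all the chains, and, in place of each old relation $\rho$, the relation $\rho' = \sum_\sigma \omega^\sigma_{2s} f^\sigma_{2s}$, summed over the terms of $\rho$.

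\smallskip
\emph{The system is thin.}
We give each generator and relation of $\cP'$ a \emph{support} in $\Omega$ and a \emph{base weight}. For $g$ these are $\Omega_g$ and $\wt g$, and for $\rho'$ they are $\Omega_\rho$ and $\wt\rho$. On a chain they are as follows, where $[j,l] = \{\omega_j, \ldots, \omega_l\}$.
\[
\begin{array}{c|ccc}
 & \text{support of } f_i & \text{support of } \rho_i & \text{base weight} \\ \hline
1 \le i \le s & [i+1, i+s] & [i+1, i+s-1] & \wt g \\
s < i \le 2s & [i, i+s] & [i, i+s-1] & \wt\rho
\end{array}
\]
Enlarge the weight lattice by $\ZZ^\Omega$, and write $\epsilon_J$ for the indicator vector of $J \subseteq \Omega$. A new letter $\omega$ has weight $\epsilon_{\{\omega\}}$. A generator or relation with support $J$ has its base weight minus $\epsilon_J$. The table shows that $\cP'$ is weighted.

Every support on the chain of $\sigma$ meets $\Omega_\sigma$, except that of $\rho_1$. The latter is $\Omega_g \setminus \{\omega_1\}$, which determines $\sigma$ by~(a). Hence distinct generators have distinct supports, and so do distinct relations.

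Now suppose $\wt\eta + \wt f = \wt\pi$ for a letter $\eta$, a generator $f$, and a relation $\pi$ of $\cP'$. Then the support of $f$ contains that of $\pi$ and has at most one more element. We check that $f$ occurs in $\pi$.
\begin{itemize}
\item If $\pi = \rho'$, then the only supports of generators containing $\Omega_\rho$ are those of the $f^\sigma_{2s}$ with $\sigma$ a term of $\rho$.
\item If $\pi = \rho^\sigma_1$, then $f$ is $g$ or $f^\sigma_1$, by~(a).
\item If $\pi = \rho^\sigma_i$ with $i \ge 2$, then $f$ lies on the chain of $\sigma$, and the table leaves only $f^\sigma_{i-1}$ and $f^\sigma_i$.
\end{itemize}
As letters have distinct weights, $\eta$ is determined by $f$ and $\pi$. So $\eta f$ is a term of $\pi$, and $\cP'$ is thin.

\smallskip
\emph{Decomposing the module.}
Let $U$ and $L$ belong to $\cP$, and let $L'$ be the module of $\cP'$. It is graded by $\ZZ^\Omega$, and each component $L'_\beta$ is a graded $U$-module. A generator or relation with support $I$ contributes to the presentation of $L'_\beta$ exactly when $\beta + \epsilon_I \ge 0$. It then contributes once, multiplied by the monomial in $\Omega$ with exponent $\beta + \epsilon_I$.

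So $L'_\beta$ vanishes unless $\beta = \gamma - \epsilon_J$, where $J \subseteq \Omega$ and $\gamma \ge 0$ is zero on $J$. In that case the contributing generators and relations are those whose support contains $J$. Left multiplication by the monomial with exponent $\gamma$ thus gives a linear bijection $L'_{-\epsilon_J} \to L'_\beta$. Summing over $\gamma$ and dividing by $H_U/(1-z)^{|\Omega|}$ yields
\begin{equation}\label{eq:strands}
h(\cP') = \sum_{J \subseteq \Omega} (1-z)^{|J|}\, H_{L'_{-\epsilon_J}} / H_U .
\end{equation}
The presentation matrix of $L'_{-\epsilon_J}$ is a submatrix of that of $L'$, with each new letter replaced by $\pm1$ and each old letter $\xi$ by $\pm\xi$.

\smallskip
\emph{The summand $J = \emptyset$.}
On the chain of $\sigma$, let $\hat f_i$ be $f_i$ multiplied on the left by the letters of its support, in the order of the list. The relations $\rho_i$ become
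\[
\hat f_i = (-1)^s \hat f_{i-1} \ \ (i \le s), \qquad
\hat f_{s+1} = (-1)^{s+1} \xi \hat f_s, \qquad
\hat f_i = (-1)^{s+1} \hat f_{i-1} \ \ (i \ge s+2).
\]
They eliminate $\hat f_1, \ldots, \hat f_{2s}$ and give $\hat f_{2s} = (-1)^s \xi \hat f_0$, that is,
\[
\omega_{2s+1} \cdots \omega_{3s} \cdot \omega_{2s} f_{2s} = \xi \cdot \omega_1 \cdots \omega_s\, g .
\]
By~(b), the relation $\Pi_\rho\,\rho'$ becomes $\rho$ with each $g$ replaced by $\Pi_g\,g$. Hence $L'_0$ is $L$ shifted up by $s$, and this summand of~\eqref{eq:strands} is $z^s h(\cP)$.

\smallskip
\emph{The summands $J \ne \emptyset$.}
Fix $\omega \in J$, and consider the graph joining each relation of $L'_{-\epsilon_J}$ to the generators in it, with edges labeled by the coefficients. If $\omega \in \Omega_\sigma$, this graph lies in the chain of $\sigma$, which is a path. If $\omega \in \Omega_g$, it lies in the union of the paths from $g$ to the various $f^\sigma_s$, which meet only at $g$. If $\omega \in \Omega_\rho$, it lies in the union of the paths from the various $f^\sigma_{s+1}$ to $\rho'$, which meet only at $\rho'$. In each case it is a forest, and all edges but at most one are labeled $\pm1$.

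If an edge labeled $\pm1$ ends in a leaf, deleting both of its endpoints does not change the module presented. A forest with at least two edges has at least two edges ending in leaves, so we can continue until no edge labeled $\pm1$ remains. Thus $L'_{-\epsilon_J}$ is a sum of shifted copies of $U$ and at most one shifted copy of some $U/U\xi$, with shifts independent of $\kk$. Since $U/U\xi$ has Hilbert series $(1-z)H_U$, this summand of~\eqref{eq:strands} is a polynomial independent of $\kk$.
\end{proof}

\section{Realizing rank series in the Kunz cone}
\label{sec:realization}

In this section we turn a thin system into a numerical semigroup.

\begin{defn}
A \emph{sum pair} consists of nonempty finite subsets $X, Y$ of a lattice with $Y \subseteq X + X$. Its algebra is
\[
E(X,Y) = \kk\langle T_\lambda : \lambda \in X \rangle \Big/ \Big( \sum_{\lambda + \lambda' = \mu} T_\lambda T_{\lambda'} : \mu \in Y \Big),
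\]
where the sums run over ordered pairs in $X$ and each $T_\lambda$ has degree~1.
\end{defn}

The next lemma is a Koszul dual form of Gulliksen's formula for trivial extensions~\cite{gulliksen}. We include a proof that is valid in all characteristics.

\begin{lemma}\label{l:extension}
Let $E$ be an algebra with generators $T_i$ of degree~1 and defining relations of the form $\sum c_{ij}T_iT_j$ with $c_{ij} = c_{ji}$. Let $L$ be a left $E$-module with finitely many generators $g$ of degree~0 and defining relations of the form $\sum c_{ig}T_i g$. Form $E'$ by adjoining the $g$ to $E$ in degree~1, subject to the corresponding relations $\sum c_{ig}(T_i g + g T_i)$. Then
\[
1/H_{E'} = (1 - zH_L)/H_E .
\]
\end{lemma}

\begin{proof}
Let $\mathsf T$ be the tensor algebra over $\kk$ of $L$, graded so that each $g$ has degree~1. The action of $T_i$ on $L$ extends to an odd derivation $d_i$ of $\mathsf T$. For each relation of $E$, the operator $\sum c_{ij}d_id_j$ is a derivation, by symmetry of the $c_{ij}$. It vanishes on $L$, so it is zero. Let $g$ act on $\mathsf T \otimes E$ by left multiplication, and let
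\[
T_i(a \otimes u) = d_i a \otimes u + (-1)^{\deg a}\, a \otimes T_i u .
\]
The relations of $E$ hold, since the cross terms cancel by symmetry. The graded commutator of $T_i$ with left multiplication by $a$ is left multiplication by $d_i a$, so the other relations of $E'$ hold too. Thus $\mathsf T \otimes E$ is an $E'$-module.

Similarly, the graded commutators $[T_i, -]$ make $E'$ a left $E$-module in which the elements $g$ satisfy the relations of $L$. This gives an algebra map $\iota : \mathsf T \to E'$ with $\iota(d_i a) = [T_i, \iota(a)]$. Consider the map $\mathsf T \otimes E \to E'$ sending $a \otimes u$ to $\iota(a)u$. Its image is a left ideal containing~1, so it is surjective. It is injective because $\iota(a)u \cdot (1 \otimes 1) = a \otimes u$. Hence $H_{E'} = H_E/(1 - zH_L)$.
\end{proof}

\begin{lemma}\label{l:pair}
For every thin system $\cP$, there is a sum pair whose algebra $E$ satisfies $1/H_E \approx -z\,h(\cP)$.
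\end{lemma}

\begin{proof}
Let $X$ consist of the points $(\wt\xi, 0)$ for letters $\xi$ and $(\wt g, 1)$ for generators $g$. Let $Y$ consist of the points $(\wt\rho, 1)$ for relations $\rho$ and $(\wt\xi + \wt\eta, 0)$ for letters $\xi, \eta$ in different sets $V_i$. A point of the last kind has nonzero components in exactly two of the lattices $\Lambda_i$, so it determines $\{\xi, \eta\}$ and contributes the relation $\xi\eta + \eta\xi$. By thinness, $(\wt\rho, 1)$ contributes the sum of $\xi g + g\xi$ over the terms of $\rho$. Lemma~\ref{l:extension}, applied to $U$ and $L$, gives $1/H_E = 1/H_U - z\,h(\cP)$.
\end{proof}

Part~(b) below adapts the trivial extension by the canonical module, which is the device behind the Gorenstein examples in~\cite{bogvad,llr}.

\begin{prop}\label{p:realize}
Let $E$ be the algebra of a sum pair $(X,Y)$. For every sufficiently large $m$, there exist
\begin{enumerate}[(a)]
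\item a numerical semigroup of multiplicity $m$ and height~2 with $1/P^R \approx 1/(zH_E)$;
\item a symmetric one of multiplicity $m$ and height~3 with $1/P^R \approx (1-z)^2/(zH_E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply a homomorphism from the lattice to $\ZZ$ that is injective on $X + X$. Then translate $X$ by a large integer and $Y$ by twice that integer. This does not change $E$, so we may assume $X$ and $Y$ are disjoint sets of positive integers. Take $m > 2\max X$, and for $1 \le i < m$ set
\begin{equation}\label{eq:apery}
a_i = \begin{cases}
2m + i & \text{if } i \in X; \\
4m + i & \text{if } i \in Y; \\
3m + i & \text{otherwise.}
\end{cases}
\end{equation}
For $1 \le i, j < m$ with $i + j \ne m$, we have
\begin{equation}\label{eq:check}
a_i + a_j \ge 4m + i + j \ge a_{i+j},
\end{equation}
with equality throughout exactly when $i, j \in X$ and the integer $i + j$ lies in $Y$. By~\eqref{eq:kunz}, this defines a numerical semigroup of multiplicity $m$, and its height is~2.

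The algebra $A = R/yR$ has basis $1, x_1, \ldots, x_{m-1}$, with $x_ix_j = x_{i+j}$ in the cases of equality and $x_ix_j = 0$ otherwise. Regrade it so that $x_i$ has degree~2 for $i \in Y$ and degree~1 for other $i$. Then $A_2 = A_1^2$, and $A^!$ is obtained from $E$ by freely adjoining $m - 1 - |X| - |Y|$ generators. Hence $1/H_{A^!} \approx 1/H_E$, by Lemma~\ref{l:extension} with $L$ free. Now~\eqref{eq:reduction} and~\eqref{eq:lofwall} give
\[
\frac{1}{P^R} = \frac{1}{zH_{A^!}} - \frac{H_A(-z)}{z(1+z)} \approx \frac{1}{zH_E}.
\]

(b) Enlarge the lattice by a basis vector $\epsilon$, and replace $(X,Y)$ by the sum pair $(X \cup \{\epsilon\},\, Y \cup (X + \epsilon))$. This adjoins to $E$ a variable $\omega = T_\epsilon$ that anticommutes with the other generators. Repeat this with a second vector $\epsilon'$ and variable $\omega'$, and call the result $(X_1,Y_1)$. Its algebra $E_1$ is a free left $E$-module on the monomials in $\omega$ and $\omega'$, so $1/H_{E_1} = (1-z)^2/H_E$.

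Consider the complex of free left $E_1$-modules
\[
0 \longrightarrow E_1 \longrightarrow E_1^{X_1} \longrightarrow E_1^{Y_1},
\qquad
u \mapsto (uT_\lambda)_\lambda,
\qquad
(u_\lambda)_\lambda \mapsto \Big( \sum_{\lambda + \lambda' = \mu} u_\lambda T_{\lambda'} \Big)_\mu .
\]
We claim it is exact. The first map is injective because $\omega$ is a nonzerodivisor. If $(u_\lambda)$ lies in the kernel of the second, then the component $\mu = \epsilon + \epsilon'$ gives $u_\epsilon\omega' + u_{\epsilon'}\omega = 0$, so $u_\epsilon = u\omega$ for some $u$. After subtracting the image of $u$, we may assume $u_\epsilon = 0$. For $\lambda \ne \epsilon$, the component $\mu = \lambda + \epsilon$ then gives $u_\lambda\omega = 0$, so $u_\lambda = 0$. This proves the claim. The cokernel $L$ of the second map therefore satisfies
\[
H_L/H_{E_1} = |Y_1| - |X_1|z + z^2 .
\]

As in~(a), assume $X_1$ and $Y_1$ are disjoint sets of positive integers. Take $f = m - 1 > 4\max X_1$, and put
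\[
X_2 = X_1 \cup (f - Y_1), \qquad Y_2 = Y_1 \cup (f - X_1) = f - X_2 .
\]
These are disjoint subsets of $\{1, \ldots, f-1\}$. An element of $Y_1$ has no new expression as a sum of two elements of $X_2$. For $\lambda \in X_1$, the expressions of $f - \lambda$ are the sums $\lambda' + (f - \mu)$ with $\lambda' \in X_1$ and $\lambda + \lambda' = \mu \in Y_1$. There is at least one, by the construction of $Y_1$. So $(X_2,Y_2)$ is a sum pair, and its algebra $E_2$ arises from $E_1$ and $L$ as in Lemma~\ref{l:extension}. Hence $1/H_{E_2} \approx (1-z)^2/H_E$.

Define $a_1, \ldots, a_{f-1}$ by~\eqref{eq:apery} using $(X_2,Y_2)$, and put $a_f = 6m + f$. Then~\eqref{eq:check} and its equality condition hold whenever $i + j \not\equiv 0, f \bmod m$. If $i + j \equiv f$, then $i + j = f$, and $a_i + a_j = a_f$ because $Y_2 = f - X_2$. We obtain a semigroup of height~3 whose Kunz poset has $f$ as its unique maximal element. Thus $A = R/yR$ is Gorenstein, with socle spanned by $x_f$, and $A/\soc A$ is an algebra of the kind treated in~(a). Formulas \eqref{eq:reduction}--\eqref{eq:socle} give $1/P^R \approx 1/(zH_{E_2})$, as required.
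\end{proof}

\begin{example}
Take $V_1 = \{\xi\}$, $V_2 = \{\eta\}$, and the single relation $\xi g + \eta g'$. With suitable weights this system is thin, and $h = 2 - z$. Its sum pair can be taken to be $X = \{1,2,5,6\}$ and $Y = \{3,7\}$. For $m = 13$, formula~\eqref{eq:apery} gives
\[
S = \langle 13, 27, 28, 31, 32, 43, 47, 48, 49, 50, 51 \rangle .
\]
Here $1/H_{A^!} = (1-z)^2 - z(2-z) - 6z$, and $P^R = (1+z)/(1 - 10z + 2z^2)$.
\end{example}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $\Phi$ be a linear space sequence of integer matrices. There are positive integers $c$ and $s$ with the following property. For every sufficiently large $m$, there are numerical semigroups $S$ and $S'$ of multiplicity $m$, and $\alpha, \alpha' \in \QQ(z)$, such that $S$ has height~2, $S'$ is symmetric of height~3, and for every field $\kk$,
\[
\frac{1}{P^{\kk[S]}_\kk(z)} = \alpha + cz^s\, r^\Phi_\kk(z)
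\qquad \text{and} \qquad
\frac{1}{P^{\kk[S']}_\kk(z)} = \alpha' + cz^s(1-z)^2\, r^\Phi_\kk(z).
\]
Such semigroups can be computed from a Turing machine for $\Phi$ and its linear bounds.
\end{thm}

\begin{proof}
Propositions~\ref{p:machine}, \ref{p:cover}, and~\ref{p:thin} produce a thin system with $h \approx -cz^s\,r^\Phi_\kk$ for some positive integers $c$ and $s$. Lemma~\ref{l:pair} gives a sum pair with $1/(zH_E) \approx cz^s\,r^\Phi_\kk$, and Proposition~\ref{p:realize} gives $S$ and $S'$. Each of these steps is an explicit finite construction.
\end{proof}

Combining Theorem~\ref{t:main} with Corollary~\ref{c:rankseries} gives the classification.

\begin{cor}\label{c:classification}
A power series is rationally related to the Poincar\'e series of a numerical semigroup algebra over $\kk$ if and only if it is rationally related to $r^\Phi_\kk(z)$ for some linear space sequence $\Phi$ of integer matrices.
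\end{cor}

\begin{remark}\label{r:optimal}
Neither height in Theorem~\ref{t:main} can be lowered, since smaller heights force $P^R$ to be rational. In height~1 this follows from Theorem~\ref{t:gost}. If $S$ is symmetric of height~2 and $A = R/yR$, then the maximal ideal of $A/\soc A$ has square zero. So either $A$ is a hypersurface, or $P^A$ is rational by~\eqref{eq:socle}.
\end{remark}

\section{Local rings, rationality, and the characteristic}
\label{sec:consequences}

\subsection{Arbitrary local rings}

The equations of a local ring can involve transcendental elements of its residue field, while $\kk[S]$ is defined over the prime field. To bridge this gap we use two facts about determinants, combined as in the study of matrix rank in complexity theory; see~\cite{abo}.
\begin{itemize}
\item
(Mulmuley~\cite{mulmuley}.) Let $M$ be a symmetric $N \times N$ matrix over any field, let $u$ and $v$ be indeterminates, and put $D = \operatorname{diag}(1, u, \ldots, u^{N-1})$. Then the nullity of $M$ is the exponent of the largest power of $v$ dividing $\det(vI - DM)$.

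\item
(Mahajan and Vinay~\cite{mahajanvinay}.) There is a simple acyclic directed graph on $O(N^3)$ vertices, with a distinguished source and sink, whose edges are labeled by $\pm1$ or by entries of a generic $N \times N$ matrix, such that the determinant is the sum over all paths from source to sink of the product of the labels. The edges and their labels are computable in space $O(\log N)$.
\end{itemize}

\begin{lemma}\label{l:descent}
Fix a field $\kk$ and a linear space sequence $\Psi$ of matrices over $\kk$. There are a linear space sequence $\Phi$ of integer matrices and a positive integer $c$ such that $r^\Phi_\kk - c\,r^\Psi_\kk \in \QQ(z)$.
\end{lemma}

\begin{proof}
The finitely many entries lie in an extension of some finite degree $d$ of a field $K = \FF(\theta_1, \ldots, \theta_l)$, where $\FF$ is the prime field and the $\theta_i$ are algebraically independent. Replace each entry by its $d \times d$ multiplication matrix over $K$, which multiplies ranks by $d$. Clear a common denominator, lift the entries to $\ZZ[\theta_1, \ldots, \theta_l]$, and pad with zeros to obtain square matrices $\Psi'_n$ of size $C^n$. The symmetric matrix
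\[
M_n = \begin{bmatrix} 0 & \Psi'_n \\ (\Psi'_n)^{\mathsf T} & 0 \end{bmatrix}
\]
has size $N = 2C^n$, and its nullity over $K$ is $\nu_n = N - 2d\rank_\kk\Psi_n$.

Let $\chi = \det(vI - DM_n) \in \ZZ[u, v, \theta_1, \ldots, \theta_l]$. Let $I_j \subseteq \ZZ$ be the ideal generated by the coefficients in $\chi$ of the monomials with $v$-degree at most $j$. By Mulmuley's theorem, $I_j$ maps to zero in $\kk$ exactly when $j < \nu_n$. Therefore
\[
\mathcal G_n = \bigoplus_{j=0}^{N-1} \ZZ/I_j
\qquad \text{satisfies} \qquad
\dim_\kk(\mathcal G_n \otimes \kk) = \nu_n .
\]
By~\eqref{eq:groups}, it suffices to present the groups $\mathcal G_n$ by a linear space sequence; the lemma then holds with $c = 2d$.

Label the Mahajan--Vinay graph with the entries of $vI - DM_n$. Fix a constant $C'$ such that $\deg\chi \le C'N^2$ for all $n$. Take a generator $[j,p,\mu]$ for each $0 \le j < N$, each vertex $p$, and each monomial $\mu$ of degree at most $C'N^2$. Impose the following relations:
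\begin{enumerate}[(i)]
\item $[j,p,\mu] = \sum \kappa\,[j,p',\mu/\mu']$ if $p$ is not the sink, where the sum runs over the edges $p \to p'$ and the terms $\kappa\mu'$ of their labels with $\mu' \mid \mu$;
\item $[j,\text{sink},\mu] = 0$ if $\mu \ne 1$; and
\item $[j,\text{source},\mu] = 0$ if $\mu$ has $v$-degree at most $j$.
\end{enumerate}
The graph is acyclic, so (i) and~(ii) leave the free abelian group on the elements $[j,\text{sink},1]$. In this group, $[j,\text{source},\mu]$ is $[j,\text{sink},1]$ times the coefficient of $\mu$ in $\chi$. Imposing~(iii) thus gives $\mathcal G_n$. Since the number of variables is fixed, the generators and relations have names of length $O(\log N) = O(n)$. Their coefficients are bounded and computable in space $O(n)$.
\end{proof}

\begin{thm}\label{t:local}
Let $B$ be a commutative Noetherian local ring with residue field $\kk$. There are a numerical semigroup $S$ and $\alpha, \beta \in \QQ(z)$, with $\beta \ne 0$, such that
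\[
\frac{1}{P^{\kk[S]}_\kk(z)} = \alpha + \beta\,P^B_\kk(z).
\]
One may take $S$ to have height~2, or to be symmetric of height~3.
\end{thm}

\begin{proof}
We begin with a standard reduction to a finite-dimensional differential graded (DG) algebra; see~\cite{avramov} for the tools used. Let $e$ be the embedding dimension of $B$. We may assume $e \ge 1$, as the claim is trivial for a field. Completion does not change $P^B$, so assume $B$ is a quotient of a regular local ring $Q$ of dimension $e$.

Tate's construction gives a DG algebra resolution $G$ of $B$ by free $Q$-modules of finite rank, with $G_0 = Q$. Since $B$ has projective dimension at most $e$, the quotient $G' = G/(G_{>e} + \partial G_{e+1})$ is again such a resolution. Put $A = G' \otimes_Q \kk$. This is a finite-dimensional DG algebra with $A_0 = \kk$. Writing $K^Q$ and $K^B$ for the Koszul complexes on minimal generators of the maximal ideals, we have quasi-isomorphisms of DG algebras
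\[
K^B \longleftarrow G' \otimes_Q K^Q \longrightarrow A .
\]
The acyclic closure of $\kk$ over $B$ is obtained by adjoining variables to $K^B$, and it is a minimal resolution by the theorem of Gulliksen and Schoeller \cite[Section~6.3]{avramov}. Tensoring it with $\kk$ over $K^B$ thus gives a complex with zero differential, which computes $\Tor^{K^B}(\kk,\kk) \cong \Tor^A(\kk,\kk)$. Comparing ranks,
\[
P^B = (1+z)^e \sum_{n \ge 0} \dim_\kk \Tor^A_n(\kk,\kk)\,z^n .
\]

Now compute $\Tor^A(\kk,\kk)$ from the normalized bar complex. In degree $n$ it has as a basis the words $[u_1|\cdots|u_l]$ in a fixed homogeneous basis of $A_{>0}$ with $\sum_i (\deg u_i + 1) = n$. These words have a rational generating function $\gamma(z)$. Each term of the bar differential $\Psi_n$ either differentiates one letter or multiplies two adjacent letters. The source and target words determine which operation occurred, by their lengths, and where it occurred, as the first position at which the degrees of their letters differ. Each entry of $\Psi_n$ is therefore zero or, up to a sign read from the degrees, a structure constant of $A$. Hence $\Psi$ is a linear space sequence over $\kk$, and
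\[
P^B = (1+z)^e \big( \gamma(z) - (1 + z^{-1})\,r^\Psi_\kk(z) \big).
\]
Apply Lemma~\ref{l:descent} and then Theorem~\ref{t:main}.
\end{proof}

\subsection{Deciding rationality}

Undecidability results for Hilbert series of general graded algebras go back to Anick~\cite{anickundecidable}, who encoded Diophantine equations in them. Theorem~\ref{t:main} gives the exact complexity of the rationality problem for numerical semigroups.

A set $Z$ of natural numbers is $\Sigma^0_2$ if membership can be expressed as $\exists j\,\forall l$ followed by a decidable condition. Equivalently, there is a Turing machine that, on input $i$, prints only finitely often exactly when $i \in Z$; see \cite[Chapter~IV]{soare}. A $\Sigma^0_2$ set is \emph{complete} if every $\Sigma^0_2$ set is its preimage under some computable map. Neither a complete set nor its complement is recursively enumerable.

\begin{thm}\label{t:undecidable}
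Fix any field $\kk$. The set of numerical semigroups $S$, given by generators, for which $P^{\kk[S]}_\kk(z)$ is rational is $\Sigma^0_2$-complete. The same holds among semigroups of height~2, and among symmetric semigroups of height~3. In particular, no algorithm decides rationality from the Kunz poset.
\end{thm}

\begin{proof}
The Betti numbers are computable by Corollary~\ref{c:rankseries}. Rationality says that there exist $f, g \in \ZZ[z]$ with $g \ne 0$ such that every coefficient of $gP^R - f$ vanishes, which is a $\Sigma^0_2$ condition.

Conversely, let $Z$ be a $\Sigma^0_2$ set, with a machine $M$ as above. Given $i$, let $\Phi_n$ be the $1 \times 1$ matrix whose entry is~1 if $n = 2^j$ and $M$ prints at step $j$ on input $i$, and is~0 otherwise. This is a linear space sequence, with bounds computable from $i$. If $i \in Z$, then $r^\Phi_\kk$ is a polynomial. If $i \notin Z$, then $r^\Phi_\kk$ has infinitely many nonzero coefficients separated by arbitrarily long gaps, so its coefficients satisfy no linear recurrence and it is irrational. Theorem~\ref{t:main} thus computes from $i$ a semigroup, of either kind, whose Poincar\'e series is rational exactly when $i \in Z$.
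\end{proof}

\subsection{Dependence on the characteristic}

The Betti numbers of the defining ideal of $\kk[S]$ can depend on the characteristic~\cite{brunsherzog}, but for a given $S$ only finitely many primes are exceptional. This finiteness fails for the resolution of $\kk$. Part~(a) below is an analogue of the loop spaces with torsion at every prime found in~\cite{anicktorsion,avramovtorsion}.

\begin{thm}\label{t:characteristic}
\mbox{}
\begin{enumerate}[(a)]
\item
There are a numerical semigroup $S$ and positive integers $c, s$ such that, for every prime $p$,
\[
\frac{1}{P^{\FF_p[S]}} = \frac{1}{P^{\QQ[S]}} - \frac{c\,z^{s+p}}{1 - z^p}.
\]
In particular, no two characteristics give the same Poincar\'e series.

\item
A set of primes equals $\{p : P^{\FF_p[S]} \text{ is rational}\}$ for some numerical semigroup $S$ if and only if it is a $\Sigma^0_2$ set.
\end{enumerate}
\end{thm}

\begin{proof}
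The group $\mathcal G_n = \ZZ/n\ZZ$ has generators $g_1, \ldots, g_n$ and relations $g_i - g_{i+1}$ and $g_1 + \cdots + g_n$. These presentations form a linear space sequence, so~(a) follows from~\eqref{eq:groups} and Theorem~\ref{t:main}.

For~(b), the Betti numbers are computable uniformly in $p$, so the set in question is $\Sigma^0_2$. Conversely, let $Z$ be a $\Sigma^0_2$ set of primes, with machine $M$. Put $\mathcal G_n = \ZZ/p\ZZ$ if $n = p^j$, with $p$ prime and $j \ge 1$, and $M$ prints at step $j$ on input $p$. Put $\mathcal G_n = 0$ otherwise. These groups are again presented by a linear space sequence. Over $\FF_p$, the sum in~\eqref{eq:groups} is $\sum z^{p^j}$, taken over the steps $j$ at which $M$ prints on input $p$. This is rational exactly when $p \in Z$, and Theorem~\ref{t:main} completes the proof.
\end{proof}

\begin{remark}
For the semigroup in Theorem~\ref{t:characteristic}(a), no single set of words indexes the minimal resolution in two different characteristics. The language considered in \cite[Problem~6.4]{gost} must therefore be allowed to depend on the field, as it does in Definition~\ref{d:minimal}. Likewise, no single cell complex supports the minimal resolution in two characteristics, in contrast with Remark~\ref{r:cellular}.
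\end{remark}

\section{Open Problems}
\label{sec:open}

The semigroups in Theorem~\ref{t:main} have the least possible height, but they have very many generators. For a fixed multiplicity there are only finitely many faces, so no analogue of Theorem~\ref{t:undecidable} can hold. Our methods do not settle what happens when the embedding dimension is fixed instead.

\begin{prob}
Is there a constant $e$ such that rationality of $P^R_\kk(z)$ is undecidable among numerical semigroups with at most $e$ generators?
\end{prob}

The multiplicities we obtain are also far larger than that of the example in~\cite{frobergroos}. In particular, the question raised in~\cite{gost} of whether $P^R_\kk(z)$ can be irrational for $m < 18$ is not answered here. Theorem~\ref{t:characteristic} suggests a companion to it.

\begin{prob}
Find the least $m$ for which some face of $C_m$ yields infinitely many Poincar\'e series as the field varies.
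\end{prob}

\end{document}
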